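# A short proof of the Cauchy law for random Arnol'd flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lorenzo-Laguno recently stated a Cauchy limit law, at scale $(\log t)^2$, for ergodic integrals of a random Arnol'd flow. We give a short self-contained proof of this law from Fourier series and the spacing of fractions. The statement needs two corrections. The scale is $1/(8\pi)$, not $1/(4\pi)$. Also, under the original hypotheses, a set of times of density zero must be excluded, as we show by a counterexample. No times need be excluded for smooth families. The observable need only be $C^1$.

## 1. Introduction

### Setting

An *Arnol'd flow* $\phi_t$ is generated by a smooth area-preserving vector field $W$ on $\mathbb T^2$ with exactly two zeros: a non-degenerate saddle $p_0$, and a centre enclosed by a saddle loop. Let $\mathcal M$ be the complement of the disc bounded by the loop.

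The problem is posed in terms of the following classical representation [A, R]. There is a closed transversal, parametrized by normalized flux $x\in\mathbb T=[0,1)$, whose return map is $x\mapsto x+\alpha$. The orbit of $x=0$ falls into the saddle. Before returning, nearby orbits pass the saddle twice if they start to the right of $0$, and once if they start to the left. The return time $\varphi$ has $\inf\varphi>0$ and finite mean $\mu$. The map $(x,\tau)\mapsto\phi_\tau(x)$, $0\le\tau<\varphi(x)$, carries $dx\,d\tau/\mu$ to normalized area on $\mathcal M$.

Let $W$ be random, with all these objects depending measurably on it. Following [L], call $W$ **good** if $\alpha$ has an absolutely continuous law. Given $W$, choose $P\in\mathcal M$ according to normalized area. For a real function $f$ with mean $\bar f$ on $\mathcal M$, put
$$I_t=\int_0^t f(\phi_sP)\,ds-t\bar f,\qquad c_0=(-\det DW(p_0))^{-1/2},\qquad D=c_0\,(f(p_0)-\bar f).$$
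Let $\mathfrak C$ be a standard Cauchy variable independent of $W$.

### Previous results

Kesten [K] proved that $(\log N)^{-1}\sum_{n<N}(\{x+n\alpha\}-\frac12)$ has a Cauchy limit for uniform $(\alpha,x)$. Its scale is $1/(4\pi)$ [BVV, Bo]. Dolgopyat and Fayad [DF] obtained higher-dimensional Cauchy laws from a Poisson limit theorem on the space of lattices, and Dolgopyat and Sarig [DS] obtained a temporal version. For typical Arnol'd flows, Frączek and Ulcigrai [FU2] proved that $I_t$ grows subpolynomially.

The main theorem of Lorenzo-Laguno [L] asserts that $I_t/(\log t)^2\to D\mathfrak C/(4\pi)$ in distribution for every good $W$ and $f\in C^{2+\epsilon}$. Her argument is the only one I know. It imports the Poisson theorem of [DF], estimates from [DS], the Denjoy–Koksma inequality and the metric theory of continued fractions.

### The result

Call a good $W$ **regular** if, conditionally on some random variable $\zeta$ (regarded as part of the data $W$), the law of $\alpha$ is absolutely continuous and $1/\mu=\beta_\zeta(\alpha)$ for a Lipschitz function $\beta_\zeta:[0,1]\to(0,\infty)$.

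This holds if $(\alpha,\mu)$ has a density: take $\zeta=\mu$. It also holds for good families in which $\alpha$ and $\mu$ are smooth functions of a finite-dimensional parameter with a density, such as the one-parameter families in [L, §2.3]. Indeed, $\nabla\alpha\neq0$ almost surely by Sard's theorem. Cover by countably many boxes in which $\alpha$ is a coordinate, and let $\zeta$ record the box and the other coordinates.

**Theorem.** *Let $W$ be good and $f\in C^1(\mathbb T^2)$.*

**(a)** *If $W$ is regular, or if $D=0$ almost surely, then*
$$\frac{I_t}{(\log t)^2}\longrightarrow\frac{D}{8\pi}\,\mathfrak C\quad\text{in distribution as }t\to\infty.\tag{1}$$

**(b)** *For every good $W$, (1) holds as $t\to\infty$ outside a deterministic set of times of density zero.*

**(c)** *There is a measurable $c(W)>0$ such that, for the good random field $c(W)W$, we have $I_t/(\log t)^2\to0$ in probability along $t=2^{j!}$.*

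Thus **the statement printed in [L] is false unless $D=0$ almost surely**, and what we prove is its corrected form. Changing the constant alone does not repair it: if $\mathbb P(D\ne0)>0$, the family in (c) has two different limit laws. The discrepancies arise as follows.

* Proposition 7.6 of [L] uses intensity $6/\pi^2$ with a phase ranging over $[0,2]$, which doubles the expected number of resonances. The correct scale is Kesten's $1/(4\pi)$ times $\int_0^1\nu\,d\nu$; see (10).
* The proof of Proposition 4.2 of [L] applies a limit law for deterministic $N$ at $N=\lfloor t/\mu\rfloor$, which can be correlated with $\alpha$.

### What is simpler

We keep the principle, from [K, DF, DS, L], that a few resonant frequencies produce the Cauchy law. Two arguments replace the rest.

1. A Fejér mean of the induced observable is a coboundary, so $I_t$ is essentially a difference of values at the two ends of the orbit. These ends have the same law, and one use of Parseval's identity handles both (§3).
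2. The Poisson law for resonances follows from a short induction that averages out the finest scale present (§4).

Factorial moments are a classical route to Poisson limits; see [BG] for their use on spaces of lattices. Here we need no homogeneous dynamics, no continued fractions and no earlier limit theorem for rotations.

## 2. Notation and resonances

Write $e(z)=e^{2\pi iz}$ and $\|z\|=\operatorname{dist}(z,\mathbb Z)$. For $2^n\le t<2^{n+1}$ put
$$M=n2^n,\qquad L=\log M.$$
Then $L\sim\log t$ and $M\asymp tL$. We write $X_t=O_{\mathbb P}(a_t)$ if $\lim_{K\to\infty}\limsup_t\mathbb P(|X_t|>Ka_t)=0$, and $o_{\mathbb P}(1)$ for convergence to zero in probability. The symbol $C_W$ denotes a finite random constant independent of $t$ and of the parameter $A$ below.

Write $P=\phi_\tau(x)$ as above. Let $\hat\eta$ be the law of $W$ and $\eta$ the density of $\alpha$. We compute with the finite measure
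$$dQ=\eta(\alpha)^{-1}\,d\hat\eta(W)\,dx .$$
Its $\alpha$-marginal is at most Lebesgue measure. The law of $(W,x)$ is absolutely continuous with respect to $Q$, so sets of small $Q$-measure have small probability.

Let $H_R$ denote the Fejér mean of a function $H$ on $\mathbb T$, with coefficients $(1-|k|/R)_+\hat H(k)$. The Fejér kernel is at most $\min(R,1/(Rh^2))$ for $|h|\le\frac12$. Hence
$$\|H(\cdot+h)-H\|_1\le V|h|\log\tfrac1{|h|}\ \text{ for } |h|\le\tfrac12\quad\Longrightarrow\quad\|H-H_R\|_1\lesssim \frac{V\log^2R}{R}.\tag{2}$$
The hypothesis holds with $V=2\operatorname{Var}H$. It also holds with $V=O(1)$ for $\log x$ and $\log(1-x)$, as one sees by truncating at distance $|h|$ from the singularity.

Fix $A>0$, and take $t$ so large that $L\ge\max(1,8A)$. To a reduced fraction $p/q$ attach
$$\theta=q\alpha-p,\qquad \nu=\frac{\log q}{L},\qquad \xi=Lq\theta .$$
Call $p/q$ a **resonance** if $1\le q\le M$ and $|\xi|\le A$.

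**Lemma 1.** *Each $\alpha$ has $O(L)$ resonances. For intervals $J_1,\dots,J_r\subset[0,1]$,*
$$\int_0^1\#\{r\text{-tuples of distinct resonances with }\nu_i\in J_i\}\,d\alpha\le\prod_{i=1}^r24A\,(|J_i|+1/L).$$

*Proof.* Put $\kappa=A/L\le\frac18$. A fraction $p/q$ is a resonance on an interval of radius $\kappa/q^2$. If the intervals of two distinct fractions with $q\le q'$ meet, then $1/(qq')\le2\kappa/q^2$, so $q'\ge q/(2\kappa)\ge4q$. Thus each dyadic block $R\le q<2R$ contains at most one resonance of $\alpha$.

Let $I$ be an interval with $R^2|I|\ge1$. Fractions in the block are at least $1/(4R^2)$ apart. So at most $4R^2|I|+8\kappa+1\le6R^2|I|$ of their intervals meet $I$, and these have total length at most $12\kappa|I|$.

The condition $R^2|I|\ge1$ holds for $I=[0,1]$. It also holds if $I$ belongs to a fraction $p/q$ in an earlier block and meets an interval of this block. In that case $2R>q/(2\kappa)$, so $R^2|I|>1/(8\kappa)$.

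By iteration, the set of $\alpha$ with resonances in $r$ given distinct blocks has measure at most $(12\kappa)^r$. At most $2L|J_i|+2$ blocks are compatible with $\nu\in J_i$. Sum over the blocks. ∎

In particular the number $n_t$ of resonances has $r$-th factorial moment at most $(48A)^r$, so all its moments are bounded. Applying the case $r=1$ to short intervals, and also with a small number in place of $A$, gives
$$n_t+\max_{\text{resonances}}\Big(\frac1{|\xi|}+\frac1\nu+\frac1{1-\nu}\Big)=O_{\mathbb P}(1)\qquad\text{for fixed }A.\tag{3}$$

## 3. Reduction to a sum over resonances

We first recall a standard local computation (compare [FU1, R]).

**Lemma 2.** *For $g\in C^1(\mathbb T^2)$, the function $\int_0^{\varphi(x)}g(\phi_sx)\,ds$ differs from $c_0\,g(p_0)\,(2|\log x|+|\log(1-x)|)$ by a function of bounded variation.*

*Proof.* By the Morse lemma there are coordinates $(a,b)\in[-1,1]^2$ on a small neighbourhood of $p_0$ in which the local Hamiltonian is a multiple of $ab$. Then $W=V^{-1}(a\partial_a-b\partial_b)$ with $V>0$ smooth, and $V(0,0)=c_0$. Put $\gamma=gV$. A passage along $ab=c$ in the first quadrant contributes
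$$\Lambda(c)=\int_{\sqrt c}^1\big(\gamma(a,c/a)+\gamma(c/a,a)\big)\frac{da}a .$$
Differentiating,
$$\Lambda'(c)=-\frac{\gamma(\sqrt c,\sqrt c)}c+O\Big(\int_{\sqrt c}^1\frac{da}{a^2}\Big)=-\frac{\gamma(0,0)}c+O(c^{-1/2}).$$
So $\Lambda(c)-c_0g(p_0)|\log c|$ has bounded variation. The other quadrants are identical.

For $x$ near $0$, the level $c$ is a constant multiple of $\|x\|$, with two passages on the right and one on the left. The remaining arcs join transversals away from the saddle, and contribute $C^1$ functions of $x$ up to $0^\pm$. Away from $x=0$ the whole integral is $C^1$. ∎

Give each resonance the **mark**
$$z=(\nu,\xi,u,v)=(\nu,\ \xi,\ qx,\ t\theta/\mu)\in Z:=[0,1]\times[-A,A]\times\mathbb T^2 .$$
Define, with $j$ running over integers of both signs,
$$B_A(\xi,u)=\sum_{0<j^2\le A/|\xi|}\frac{e(ju)}{(2\pi ij)^2},\qquad h_A(z)=\frac\nu\xi\big(B_A(\xi,u+v)-B_A(\xi,u)\big),$$
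and let $Y_{t,A}$ be the sum of $h_A(z)$ over the resonances.

**Proposition 3.** *For every good $W$ and every $\varepsilon>0$,*
$$\lim_{A\to\infty}\limsup_{t\to\infty}\mathbb P\big(|I_t/L^2-DY_{t,A}|>\varepsilon\big)=0 .$$

*Proof.* **Passing to the transversal.** Write $\phi_tP=\phi_{\tau'}(y)$ with $0\le\tau'<\varphi(y)$. Here $y=x+N\alpha$, where $N\le1+t/\inf\varphi$ is the number of returns. Since area is preserved, $(W,y,\tau')$ has the same law as $(W,x,\tau)$.

Put $F(x)=\int_0^{\varphi(x)}(f-\bar f)(\phi_sx)\,ds$ and $S_NF(x)=\sum_{n=0}^{N-1}F(x+n\alpha)$. Then $\int F=0$. Since $\tau,\tau'=O_{\mathbb P}(1)$,
$$I_t=S_NF(x)+O_{\mathbb P}(1),\qquad t-N\mu=S_N(\varphi-\mu)(x)+O_{\mathbb P}(1).\tag{4}$$

For $k\ne0$, integration by parts gives
$$\int_0^1|\log x|\,e(-kx)\,dx=\frac1{2\pi ik}\int_0^1\frac{1-e(-kx)}x\,dx=\frac{\log|k|+O(1)}{2\pi ik}.$$
Replacing $x$ by $1-x$ changes the sign of $k$. So Lemma 2 yields
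$$\hat F(k)=\frac{D\log|k|+O(C_W)}{2\pi ik}.\tag{5}$$

**The coboundary.** By Lemma 2 and (2), $\|F-F_M\|_1\le C_WL^2/M$. Therefore $\sum_{0\le n\le t/\inf\varphi}|F-F_M|(x+n\alpha)$ has $x$-integral at most $C_WL$, and is $O_{\mathbb P}(L)$ by Markov's inequality. Moreover $F_M=G(\cdot+\alpha)-G$, where
$$G(x)=\sum_{0<|k|\le M}\Big(1-\frac{|k|}M\Big)\frac{\hat F(k)}{e(k\alpha)-1}\,e(kx).$$
Hence
$$S_NF(x)=G(y)-G(x)+O_{\mathbb P}(L).\tag{6}$$

**Non-resonant frequencies.** Let $G_0$ be the part of $G$ with $|k|\,\|k\alpha\|>A/L$. By (5) and Parseval's identity,
$$\int_0^1|G_0|^2dx\le C_WL^2\sum_{k=1}^M\frac{\mathbf 1_{k\|k\alpha\|>A/L}}{k^2\|k\alpha\|^2}.$$
The last sum has $\alpha$-integral at most $\sum_{k\le M}2L/(Ak)\lesssim L^2/A$. By Markov's inequality for $Q$, we get $G_0(x)=O_{\mathbb P}(L^2/\sqrt A)$, uniformly in $A$. The same holds for $G_0(y)$, which has the same law.

**Resonant frequencies.** For any other frequency $k$, let $m$ be the integer nearest to $k\alpha$ and reduce $m/k$ to $p/q$. Then $k=jq$ and $|k|\,\|k\alpha\|=j^2|\xi|/L$. So these frequencies correspond bijectively to pairs of a resonance $p/q$ and an integer $j$ with $0<j^2\le A/|\xi|$ and $|j|q\le M$.

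Fix $A$. By (3), outside an event of arbitrarily small probability, the number of these pairs is bounded, $j$ and $1/\xi$ are bounded, and $q\le M^{1-\delta}$ for a fixed $\delta>0$. The constraint $|j|q\le M$ is then void, the Fejér factor tends to $1$, and $e(k\alpha)-1\sim2\pi ij\theta$. Thus (5) gives
$$\frac{\hat G(jq)}{L^2}=\frac{D\nu}{(2\pi ij)^2\,\xi}+o_{\mathbb P}(1).$$
Substituting in (6),
$$\frac{S_NF(x)}{L^2}=D\sum_{\text{resonances}}\frac\nu\xi\big(B_A(\xi,qy)-B_A(\xi,qx)\big)+O_{\mathbb P}(A^{-1/2})+o_{\mathbb P}(1).\tag{7}$$

**The number of returns.** By (3) and (7), $S_NF(x)=O_{\mathbb P}(L^2)$. The same argument applies to $\varphi-\mu$, by Lemma 2 with $g=1$. So (4) gives $N=t/\mu+O_{\mathbb P}(L^2)$. By (3), $L^2|\theta|\le ALM^{-\nu}=o_{\mathbb P}(1)$ for all resonances. Hence, modulo $1$,
$$qy=qx+N\theta=qx+t\theta/\mu+o_{\mathbb P}(1).$$
Insert this in (7), using (3) again, and apply (4). ∎

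This already proves (a) when $D=0$ almost surely.

## 4. Averaging out the finest scale

As a function of $\alpha$, the coordinate $\xi$ varies on the scale $M^{-2\nu}$, and the phase $v$ on a scale close to $M^{-1-\nu}$. Accordingly, call intervals $J_1,\dots,J_r$, with endpoints $0<a_i<b_i<1$, **separated** if the $2r$ intervals $2J_i$ and $1+J_i$ have disjoint closures. Number them from left to right.

Fix such intervals, together with intervals $K_i\subset[-A,A]$ and integers $l_i$. Put
$$U_i=\sum_{\substack{\text{resonances}\\ \nu\in J_i,\ \xi\in K_i}}e(l_it\theta/\mu),\qquad m_i=\frac6{\pi^2}|J_i|\,|K_i|\,\mathbf 1_{l_i=0},\qquad U=U_1\cdots U_r .$$
Since $|U|\le n_t^r$, Lemma 1 shows that $U$ is bounded in $L^2$.

**Lemma 4.** *If $1/\mu=\beta(\alpha)$ with $\beta:[0,1]\to(0,\infty)$ Lipschitz, then $U\to m_1\cdots m_r$ weakly in $L^2[0,1]$ as $t\to\infty$.*

*Proof.* It suffices to test against a Lipschitz function $\rho$. We use induction on $r$, the case $r=0$ being trivial. Each $U_i$ is a sum of $O(M^{2b_i})$ terms supported on intervals, of which $O(L)$ are nonzero at any point. Let $j$ be the largest index with $l_j\ne0$, if there is one.

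**Case 1: $j$ exists and $1+a_j>2b_r$.** Cut $[0,1]$ into $O(M^{2b_r})$ intervals $I$, on each of which $U$ is a sum of $O(L^r)$ fixed terms $e(\Phi)$, with $\Phi=t\beta\sum l_i\theta_i$. On $I$, the function $\sum l_i\theta_i$ is bounded and affine. Its slope $k=\sum l_iq_i$ satisfies $|k|\gtrsim M^{a_j}$. So $\Phi'=tk\beta+O(t)$ almost everywhere, and integration by parts gives
$$\int_I\rho\,e(\Phi)=\frac1{2\pi itk}\int_I\frac\rho\beta\,\big(e(\Phi)\big)'+O\Big(\frac{|I|}{|k|}\Big)=O\Big(\frac{t^{-1}+|I|}{M^{a_j}}\Big).$$
Summing, $\int\rho U=O\big(L^rM^{-a_j}(M^{2b_r}/t+1)\big)\to0$. This is the claim, as $m_j=0$.

**Case 2: otherwise.** By separation, $1+b_i<2a_r$ whenever $l_i\neq0$. In particular $l_r=0$, so $U_r$ is $1$-periodic, with
$$\hat U_r(n)=\sum_{q:\ \nu\in J_r}c_q(n)\int_{K_r/(Lq^2)}e(-nh)\,dh,\qquad c_q(n)=\sum_{\substack{p\bmod q\\(p,q)=1}}e(np/q).$$
Here $c_q(0)$ is Euler's function, and $\sum_{q\le X}c_q(0)/q^2=\frac6{\pi^2}\log X+O(1)$. Thus $\hat U_r(0)\to m_r$.

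For $n\ne0$, Möbius inversion gives $|c_q(n)|\le\sum_{d\mid(q,n)}d$. Since $\sum_{k\ge X}k^{-2}\le2/X$ for $X>0$,
$$|\hat U_r(n)|\le\sum_{d\mid n}d\sum_{q\ge M^{a_r},\ d\mid q}q^{-2}\le2M^{-a_r}\sum_{d\mid n}1\lesssim_\delta|n|^\delta M^{-a_r}\quad\text{for all }\delta>0.\tag{8}$$

Regard $H=\rho U_1\cdots U_{r-1}$ as a function on $\mathbb T$. It is $O(L^r)$. Counting jumps and bounding derivatives gives $\operatorname{Var}U_i\lesssim M^{2b_i}+|l_i|LtM^{b_i}$. Hence $\operatorname{Var}H\lesssim M^\sigma$ for some $0<\sigma<2a_r$.

Choose $\sigma<\sigma'<2a_r$ and $R=\lceil M^{\sigma'}\rceil$. Split $H=(H-H_R)+H_R$. By Parseval's identity, (2) and (8),
$$\begin{aligned}\Big|\int HU_r-\hat U_r(0)\int H\Big|&\le\|U_r\|_\infty\|H-H_R\|_1+\|H\|_2\Big(\sum_{0<|n|<R}|\hat U_r(n)|^2\Big)^{1/2}\\&\lesssim L^3M^{\sigma-\sigma'}+L^rM^{\sigma'(1/2+\delta)-a_r}.\end{aligned}$$
This tends to zero if $\delta$ is small. By induction, $\int H\to m_1\cdots m_{r-1}$. ∎

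From now on, let $A$ be an integer and let all the intervals have rational endpoints. There are then countably many products $U$.

**Lemma 5.** *If $W$ is regular, then $U\to m_1\cdots m_r$ weakly in $L^2(Q)$. For any good $W$, this holds for all $U$ outside a single set of times of density zero.*

*Proof.* It suffices to test against a dense set of bounded functions $\psi(W)$. If all $l_i=0$, then $U$ depends only on $\alpha$, and Lemma 4 applies directly.

If $W$ is regular, the $(\zeta,\alpha)$-marginal of $Q$ has the form $w(\zeta,\alpha)\,d\alpha\,\mathbb P(d\zeta)$. We may assume that $\psi$ is supported on a set where $w$ is bounded. Apply Lemma 4 for each $\zeta$ and use dominated convergence.

In the remaining case we use Wiener's mean-square argument. Put $\Gamma(t)=\int\psi U\,dQ$ and $T=2^n$. For $T\le t<2T$ the resonances do not depend on $t$, and $U$ is a sum of terms $e(t\gamma)$ with $\gamma=\sum l_i\theta_i/\mu$. With primes denoting a second copy,
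$$\frac1T\int_T^{2T}|\Gamma|^2dt\le\|\psi\|_\infty^2\iint\sum_{\gamma,\gamma'}\min\Big(1,\frac1{T|\gamma-\gamma'|}\Big)\,dQ\,dQ'.\tag{9}$$
Restrict to the set where $\mu,\mu'\in[\delta,1/\delta]$ and where all resonances of the two copies satisfy $|\xi|,|\xi'|,|\nu-\nu'|\ge\delta$. By Lemma 1, the measure of its complement tends to zero as $T\to\infty$ and then $\delta\to0$. So does the contribution of the complement to (9), by Cauchy–Schwarz and the moment bounds for $n_t$.

Let $j$ be the least index with $l_j\ne0$. On our set, $|\gamma|\asymp_\delta M^{-\nu_j}/L$ and $|\gamma'|\asymp_\delta M^{-\nu_j'}/L$. As $|\nu_j-\nu'_j|\ge\delta$, we get $T|\gamma-\gamma'|\gtrsim_\delta TM^{-b_j}/L\to\infty$. Thus (9) tends to zero.

Since $U$ depends only on $(\alpha,\mu)$, countably many $\psi$ suffice. List the resulting functions as $\Gamma_1,\Gamma_2,\dots$. The bounded nonnegative function $\sum_i2^{-i}\min(1,|\Gamma_i|^2)$ has Cesàro mean zero. Hence it tends to zero outside a set of density zero. ∎

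## 5. Proof of (a) and (b)

Let $t\to\infty$, avoiding the exceptional set of Lemma 5 in case (b). Fix $A$, and let $\lambda$ be $6/\pi^2$ times Lebesgue measure on $Z$. For $g$ on $Z^r$, let $\Sigma_t(g)$ be the sum of $g(z_1,\dots,z_r)$ over $r$-tuples of distinct resonances.

**Claim.** *For bounded $\Psi(W,x)\ge0$, the measures $g\mapsto\int\Psi\,\Sigma_t(g)\,dQ$ on $Z^r$ converge weakly to $(\int\Psi\,dQ)\,\lambda^{\otimes r}$.*

First take
$$g=\prod_i\mathbf 1_{J_i}(\nu_i)\,\mathbf 1_{K_i}(\xi_i)\,e(k_iu_i+l_iv_i)$$
with separated $J_i$. If all $k_i=0$, the required limit is Lemma 5. Otherwise the $x$-frequencies $\sum k_iq_i$ of $\Sigma_t(g)$ tend uniformly to infinity in absolute value. Then $\Sigma_t(g)$ is eventually orthogonal to any given $\psi(W)e(nx)$. Being bounded in $L^2(Q)$, it tends weakly to zero, as required.

Linear combinations of these $g$ approximate uniformly every continuous function supported away from the hyperplanes $\nu_i=0$, $\nu_i=1$, $\nu_i=\nu_j$ and $2\nu_i=1+\nu_j$ ($i\neq j$). By Lemma 1, our measures have bounded mass, and a $\delta$-neighbourhood of these hyperplanes has mass $O(\delta)$ for large $t$. This proves the claim.

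Now fix $s\in\mathbb R$ and put $g=e^{ish_A}-1$, a bounded and almost everywhere continuous function on $Z$. Then
$$e^{isY_{t,A}}=\prod_{\text{resonances}}(1+g(z))=\sum_{r\ge0}\frac{\Sigma_t(g^{\otimes r})}{r!}.$$
By Lemma 1, the $r$-th term has $L^1(Q)$-norm at most $(96A)^r/r!$. So we may pass to the limit term by term:
$$\int\Psi e^{isY_{t,A}}dQ\to\chi_A(s)\int\Psi\,dQ,\qquad \chi_A(s)=\exp\int_Z(e^{ish_A}-1)\,d\lambda .$$
By linearity and density, this holds for all $\Psi\in L^1(Q)$. Take $\Psi$ to be $e^{is'D}$ times the $Q$-density of the law of $(W,x)$. By Lévy's continuity theorem, $(D,Y_{t,A})\to(D,Y_A)$ in distribution, where $Y_A$ is independent of $D$ and has characteristic function $\chi_A$.

It remains to let $A\to\infty$. For $0\le u\le1$,
$$B_A(\xi,u)\to B(u)=\sum_{j\ne0}\frac{e(ju)}{(2\pi ij)^2}=\frac1{24}-\frac12\Big(u-\frac12\Big)^2,$$
and
$$\int_{\mathbb T^2}|B(u+v)-B(u)|\,du\,dv=\frac18\int_0^1\!\!\int_0^1|a^2-b^2|\,da\,db=\frac1{24}.$$
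Since $h_A$ is odd in $\xi$, we may replace $e^{ish_A}-1$ by $\cos(sh_A)-1$. This is dominated by $\min(2,s^2/\xi^2)$. Using $\int_{\mathbb R}(1-\cos(c/\xi))\,d\xi=\pi|c|$, we obtain
$$-\log\chi_A(s)\to\frac6{\pi^2}\cdot\pi|s|\cdot\frac1{24}\int_0^1\nu\,d\nu=\frac{|s|}{8\pi}.\tag{10}$$
Thus $DY_A\to D\mathfrak C/(8\pi)$ in distribution. Together with Proposition 3 and $L\sim\log t$, this proves (1). ∎

*Remark.* For the sawtooth function, the factor $\log|k|$ in (5) is absent, and so is the weight $\nu$. Then (10) gives $1/(4\pi)$, the known scale in Kesten's theorem [Bo, §4]. This is an independent check on the normalization.

## 6. Proof of (c)

We tune the speed so that, at the times $t_j=2^{j!}$, all phases $v$ are close to zero.

For $j\ge2$, let $k_j=k_j(\alpha)$ be the least positive integer with $\|k_j\alpha\|\le t_{j-1}/t_j$. Dirichlet's theorem gives $k_j\le t_j/t_{j-1}$. For $\delta>0$, the set where $k_j\le t_j^{1-\delta}$ has Lebesgue measure at most $2t_{j-1}t_j^{-\delta}$. This tends to zero because $t_{j-1}=t_j^{1/j}$. Hence $k_j=t_j^{1+o_{\mathbb P}(1)}$.

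Put $\beta_1=1$. Let $\beta_j$ be the least number $\ge\beta_{j-1}$ for which $N_j=t_j\beta_j$ is an integer multiple of $k_j$. Then $0\le\beta_j-\beta_{j-1}\le1/t_{j-1}$. So $\beta_j$ increases to a measurable function $\beta(\alpha)\in[1,2]$, and
$$0\le t_j\beta-N_j\le2,\qquad \|N_j\alpha\|\le\frac{N_j}{k_j}\|k_j\alpha\|\le\frac{2t_{j-1}}{k_j}=t_j^{-1+o_{\mathbb P}(1)} .$$

Take $c(W)=\mu\beta(\alpha)$. The field $c(W)W$ has the same orbits and rotation number as $W$, so it is good. Its mean return time is $1/\beta$, and its coefficient is $D/c(W)$. At time $t_j$, the phase $v=t_j\beta\theta$ of each resonance satisfies
$$\|v\|\le q\|N_j\alpha\|+2|\theta|\le M^{\nu-1+o_{\mathbb P}(1)}+2A/L .$$
By (3), this tends to zero in probability, uniformly over the resonances. By (3) again, $Y_{t_j,A}\to0$ in probability for every $A$. Proposition 3, applied to $c(W)W$, now gives $I_{t_j}/(\log t_j)^2\to0$ in probability. ∎
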